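\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\E{\mathbb E}
\def\DD{\mathcal D}\def\GG{\mathcal G}\def\LL{\mathcal L}\def\sss{\mathcal S}
\def\fa{\mathfrak a}\def\eps{\varepsilon}\def\D{\partial}
\def\d{\,{\rm d}}\def\db{\,{\rm d}\mathsf b}\def\Re{\operatorname{Re}}
\def\ct{c_\theta}\def\st{s_\theta}
\def\jp#1{\langle #1\rangle}

\title[Exact short time rates for the linearized Boltzmann equation]{Exact short time regularization rates for the linearized Boltzmann equation without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact order, as $t\to0$, of the norm of the linearized inhomogeneous Boltzmann semigroup without cutoff between Sobolev spaces with polynomial weights. We treat every singularity $s\in(0,1)$, every $\gamma>-3$ and any number of derivatives. For hard potentials, it follows that the estimates of H\'erau, Tonon and Tristani hold if and only if the space of data controls the energy and the gain of weight is at most $\gamma/2$.
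\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Model}
We study the Boltzmann equation linearized around $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$,
\begin{equation}\label{eq}
\D_tf+v\cdot\nabla_xf=Lf:=Q(\mu,f)+Q(f,\mu),\qquad f|_{t=0}=f_0,
\end{equation}
for $x\in\T^3=(\R/2\pi\Z)^3$ and $v\in\R^3$. Here
$$
Q(g,f)(v)=\int_{\R^3\times\mathbb S^2}|v-w|^\gamma\,b(\cos\theta)\,\big(g(w')f(v')-g(w)f(v)\big)\d\sigma\d w,
$$
where $v',w'=\frac{v+w}2\pm\frac{|v-w|}2\sigma$ and $\theta$ is the angle between $v-w$ and $\sigma$. The function $b$ is measurable and vanishes for $\theta>\pi/2$. Throughout the paper,
$$
\gamma>-3,\qquad 0<s<1,\qquad c_b\,\theta^{-1-2s}\le\sin\theta\,b(\cos\theta)\le c_b^{-1}\theta^{-1-2s}\quad(0<\theta\le\pi/2).
$$

\subsection{Notations}
We set $\jp v=(1+|v|^2)^{1/2}$ and $a_+=\max(a,0)$. For $\alpha,\beta,k\in\R$, the space $H^{\alpha,\beta}_k$ has the norm
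$$
\|f\|_{H^{\alpha,\beta}_k}=\|\jp{D_x}^\alpha\jp{D_v}^\beta(\jp v^kf)\|_{L^2(\T^3\times\R^3)}.
$$
The solution operator $S(t)$ of \eqref{eq} acts on trigonometric polynomials in $x$ with coefficients in the Schwartz space $\sss$ (see Lemma~\ref{lem:exist}). This class is dense in every $H^{\alpha,\beta}_k$. Operator norms are computed on it and may be infinite.

For functions of $v$ alone, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\R^3)$. The space $L^2_k$ has the norm $\|f\|_k=\|\jp v^kf\|$ and the scalar product $(\cdot,\cdot)_k$. The hat is the unitary Fourier transform in $v$, with dual variable $\eta$. The variable dual to $x$ is $\xi$. The constants in $\lesssim$ and $\simeq$ depend on the kernel and on the indices, but never on $t\in(0,1]$ or $\xi$.

Sums over $R$ run over $R=1,2,4,\dots$. We fix smooth real functions $\chi_R$, supported in $\mathcal C_R=\{R/2\le\jp v\le2R\}$, with $\sum_R\chi_R^2=1$ and $|\nabla^m\chi_R|\lesssim R^{-m}$, and we write $f_R=\chi_Rf$. We also fix $\chi\in C_c^\infty(\R^3;[0,1])$ equal to $1$ on the unit ball.

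\subsection{Main results and known results}
The critical weight is
$$
k_*=\frac72\quad\text{if }\gamma>0,\qquad k_*=\frac32+\gamma+2s\quad\text{if }\gamma\le0.
$$
For $n_x,n_v\ge0$ and $\ell\in\R$, put $n=n_x+n_v$ and define $\Theta=\Theta(n_x,n_v,\ell)$ by
\begin{equation}\label{Theta}
\Theta=\begin{cases}
n_x+\dfrac n{2s}&\text{if }\ell\le\frac{\gamma n}{2s},\\[3mm]
\max\Big\{n_x+\dfrac{n+\ell}{\gamma+2s},\ \dfrac{\ell+(\gamma-1)_+n_x}\gamma\Big\}&\text{if }\gamma>0,\ \ell>\frac{\gamma n}{2s},\\[3mm]
n_x+\dfrac{n+\ell}{\gamma+2s}&\text{if }\gamma\le0,\ \frac{\gamma n}{2s}<\ell\le n\min(0,1+\frac\gamma s),\\[3mm]
+\infty&\text{otherwise.}
\end{cases}
\end{equation}
The third case occurs only when $-2s<\gamma<0$ and $n>0$.

\begin{thm}\label{thm:main}
Let $\alpha\le\alpha'$, $\beta\le\beta'$, $k>k_*$ and $k'$ be real numbers. If $\gamma<0$, assume also $k'>k_*$. Set
$$
n_x=\alpha'-\alpha,\qquad n_v=(\beta')_++(-\beta)_+,\qquad \ell=k'-k.
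$$
If $\Theta<\infty$, there is $C>0$ such that
$$
\forall\,t\in(0,1],\qquad C^{-1}t^{-\Theta}\le\|S(t)\|_{H^{\alpha,\beta}_k\to H^{\alpha',\beta'}_{k'}}\le C\,t^{-\Theta}.
$$
If $\Theta=\infty$, this norm is infinite for all small $t>0$.
\end{thm}

The assumption on $k$ cannot be weakened, whatever loss one accepts.

\begin{thm}\label{thm:threshold}
If $k\le k_*$, then $\|S(t)\|_{H^{\alpha,\beta}_k\to H^{\alpha',\beta'}_{k'}}=\infty$ for all small $t>0$ and all real $\alpha,\beta,\alpha',\beta',k'$.
\end{thm}

Taking $n=s$ in these two theorems gives the following.

\begin{cor}\label{cor}
Let $\gamma\ge0$ and $r,k,k'\in\R$. Each of the four estimates
\begin{align*}
\|S(t)\|_{H^{r,0}_k\to H^{r,s}_{k'}}&\lesssim t^{-1/2},&\|S(t)\|_{H^{r,-s}_k\to H^{r,0}_{k'}}&\lesssim t^{-1/2},\\
\|S(t)\|_{H^{r,0}_k\to H^{r+s,0}_{k'}}&\lesssim t^{-1/2-s},&\|S(t)\|_{H^{r-s,0}_k\to H^{r,0}_{k'}}&\lesssim t^{-1/2-s}
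\end{align*}
holds on $(0,1]$ if and only if $k>k_*$ and $k'\le k+\gamma/2$.
\end{cor}

For $\gamma\ge0$, the two theorems cover every pair of weights. For $\gamma<0$, they leave out only the case $k'\le k_*<k$, in which the semigroup does not act on the target space. There we prove the lower bound only.

\medskip
The estimates of Corollary~\ref{cor} are those of H\'erau, Tonon and Tristani \cite[Theorem~1.2]{HTT}, who apply them to the nonlinear problem in \cite{HTT2}. They are stated in \cite{HTT} for $\gamma>0$, $s<1/2$, $r\in\mathbb N$, $k'\ge0$ and
$$
k>\max\big(\gamma/2+3+2\max(1,r)s,\ k'+\gamma+5/2\big),
$$
and the authors expect that the weights can be improved. When $\gamma+4s<1$, their condition allows some $k\le7/2$, and Theorem~\ref{thm:threshold} shows that these values must be excluded. This does not concern inverse power laws, for which $\gamma+4s=1$.

The theory with polynomial weights was developed for all $s\in(0,1)$ by Alonso, Morimoto, Sun and Yang \cite{AMSY}; see Carrapatoso and Gervais \cite{CG} for soft potentials. To our knowledge, the best short time rates so far are those of Li, Liu and Wang \cite{LLW}, which improve those of Chen, Li and Xu \cite{CLX}. For $0\le\gamma\le1$ and the Gaussian weight $\mu^{-1/2}$, they obtain an upper bound with the first exponent in \eqref{Theta}, and support its optimality by model equations. Their result includes Gevrey bounds and the nonlinear equation, which we do not consider. For soft potentials, He and Ji \cite{HJ} exhibit the loss of $|\gamma|/2s$ in weight per derivative on a model equation. They prove that slowly decaying data gain only finite Sobolev regularity in the nonlinear equation when $\gamma+2s<0$, and they also study smoothness for the linearized equation. We know of no earlier two-sided short time estimate for $S(t)$.

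\medskip
The proof is organized around the function
$$
\fa(R,N)=R^\gamma\max(1,RN,N^2)^s,\qquad R\ge1,\quad N\ge0,
$$
which is the slowest damping rate at speed $R$ and velocity frequency $N$. Transport turns the spatial frequency $\xi$ into the velocity frequency $t\xi$. Accordingly, $t^{-\Theta}$ arises by maximizing $R^\ell(1+N/t)^{n_x}(1+N)^{n_v}$ over the set where $t\,\fa(R,N)$ is small. The term $R^\gamma(RN)^s$ appears in the upper bounds of He \cite{He} for $Q$. We show that it is also part of the coercivity, so that continuity and coercivity hold in the same norm.

Several ingredients are borrowed. That norm is a variant of the anisotropic norms of \cite{AMUXY,GS}, and its Fourier lower bound follows \cite{ADVW}. Gain and loss at large speed are compared by a Povzner type computation, as in \cite{GMM,AMSY}. Regularity in $x$ comes from the multiplier method, used for the Boltzmann operator in \cite{AHL}. Regularity in $v$ comes from a functional with time weights, in the spirit of \cite{Herau,HTT}.

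\subsection{Outline of the paper}
Section~\ref{sec:op} contains the estimates on $L$. In Section~\ref{sec:upper} we state the key regularization estimate and deduce the upper bound from it. That estimate is proved in Section~\ref{sec:key}. Section~\ref{sec:opt} gives the lower bound and Theorem~\ref{thm:threshold}. The Appendix collects the facts we need on the geometry of collisions.

\section{The linearized collision operator}\label{sec:op}

\subsection{Splitting of the operator}
Put $z=v-w$, $\ct=\cos\frac\theta2$ and $\st=\sin\frac\theta2$. Write $\sigma=\cos\theta\,z/|z|+\sin\theta\,\omega$, with $\omega$ a unit vector orthogonal to $z$. Then
$$
v'=\ct^2v+\st^2w+\ct\st|z|\omega,\qquad |v'-w|=\ct|z|,\qquad |v'-v|=\st|z|.
$$
Let $\E$ be the average over $\omega$, let $\db=2\pi b(\cos\theta)\sin\theta\d\theta$, and write $\varphi'=\varphi(v')$. The weak form of $Q$ is
\begin{equation}\label{weak}
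(Q(g,f),\varphi)=\int\Big(\iint g(w)|z|^\gamma f(v)\,\E(\bar\varphi'-\bar\varphi)\d v\d w\Big)\db.
\end{equation}
We shall often use that $\int\min(1,a^2\theta^2)\db\simeq\min(a^2,a^{2s})$ for $a\ge0$. For real $g\in\sss$ we set
$$
A_gf=Q(g,f),\qquad K_gf=Q(f,g),\qquad L_g=A_g+K_g,
$$
and we drop the index when $g=\mu$. All constants below involve only finitely many seminorms of $g$. We also set
$$
\lambda_1(p)=\int(1-\ct^p)\db,\qquad\lambda_2(p)=\int\st^p\db,\qquad\lambda=\lambda_1-\lambda_2.
$$
For $p>2s$, the number $\lambda(p)$ is finite and has the sign of $p-2$.

\subsection{Functional spaces}
For fixed $w$, define
$$
G_w(u)=|u|^2+\int\E|u'-u|^2\db,\qquad\GG_w(u)=\int G_w(u)\d v.
$$
Let $\DD$ be the Hilbert space of all $u\in L^2$ with $\|u\|_\DD^2:=\GG_0(u)+\|u\|_{H^s}^2<\infty$. We use the Gagliardo form of the $H^s$ norm, so that $\||u|\|_\DD\le\|u\|_\DD$. The weighted versions are
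$$
\|f\|_{\DD_k}=\|\jp v^{k+\gamma/2}f\|_\DD,\qquad W_k=\DD_k\cap L^2_k.
$$

\begin{lem}\label{lem:D}
The space $\DD$ has the following properties.
\begin{enumerate}
\item[(a)] If $\sum_R(|\phi_R|^2+\jp v^2|\nabla\phi_R|^2)\lesssim1$, then $u\mapsto(\phi_Ru)_R$ is bounded from $\DD$ to $\ell^2(\DD)$, and $(u^R)_R\mapsto\sum_R\phi_Ru^R$ is bounded from $\ell^2(\DD)$ to $\DD$. If $|\psi|+|\eta||\nabla\psi|\lesssim1$, then $\psi(D_v)$ is bounded on $\DD$. The space $C_c^\infty$ is dense in $\DD$.
\item[(b)] If $u$ is supported in $\mathcal C_R$, then $\int\fa(R,|\eta|)|\hat u|^2\d\eta\lesssim R^\gamma\|u\|_\DD^2$.
\item[(c)] $\|u\|_\DD^2\lesssim\|u\|^{2-2s}\big(\|u\|_{H^1}^2+\|v\wedge\nabla u\|^2+\|u\|\,\|v\cdot\nabla u\|\big)^s$ for $u\in\sss$.
\item[(d)] $\GG_w(u)\lesssim\jp w^{2s}\|u\|_\DD^2$ and $\|u\|_\DD^2\lesssim\int_{|w|\le1}\GG_w(u)\d w$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) View $\phi=(\phi_R)$ as a bounded Lipschitz function with values in $\ell^2$. When $w=0$, the segment $[v,v']$ has length $\st|v|$ and stays at distance at least $\ct|v|$ from $0$, so $|\phi(v')-\phi(v)|\lesssim\theta$. The product rule for differences now bounds both maps, for $\GG_0$ and for $H^s$. The same argument applies to $\psi(D_v)$, because $\GG_0(u)=\GG_0(\hat u)$ by Lemma~\ref{lem:mellin}. Finally, the functions $\chi(v/M)\chi(D_v/M)u$ are bounded in $\DD$ and tend to $u$ in $L^2$. Thus $C_c^\infty$ is weakly dense, hence dense.

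(b) For $R\le2$ the $H^s$ norm suffices. For $R\ge4$, take $\tilde\chi\in C_c^\infty(\R^3\setminus\{0\})$ with $\tilde\chi(v/R)=1$ on $\mathcal C_R$, and let $P$ be the operator of Lemma~\ref{lem:mellin}. Since $|v|^2|\nabla u|^2=|v\cdot\nabla u|^2+|v\wedge\nabla u|^2$, we have for every $u$
$$
\|\jp{RD_v}(\tilde\chi(v/R)u)\|\lesssim\|u\|+\||v|\nabla u\|\lesssim\|Pu\|.
$$
Interpolation with the $L^2$ bound gives
$$
\|\jp{RD_v}^{s/2}(\tilde\chi(v/R)u)\|\lesssim\|P^{s/2}u\|\lesssim\|u\|_\DD.
$$
This controls the term $(R|\eta|)^s$, and the $H^s$ norm controls the other two.

(c) This follows from Lemma~\ref{lem:mellin} and $\|P^{s/2}u\|^2\le\|u\|^{2-2s}(Pu,u)^s$.

(d) Let $\eta'$ be the outcome of a collision of $\eta$ with a particle at rest, so that $|\eta-\eta'|=\st|\eta|$. By translation and Lemma~\ref{lem:mellin},
$$
\GG_w(u)=\GG_0(e^{iw\cdot\eta}\hat u)=\|u\|^2+\iint\E\big|\hat u(\eta')-e^{iw\cdot(\eta-\eta')}\hat u(\eta)\big|^2\db\d\eta.
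$$
The triangle inequality gives $|\GG_w(u)^{1/2}-\GG_0(u)^{1/2}|\lesssim|w|^s\|u\|_{H^s}$, and also
$$
\GG_w(u)+\GG_{-w}(u)\ge2\|u\|^2+2\iint\E\sin^2\big(w\cdot(\eta-\eta')\big)\,|\hat u(\eta)|^2\db\d\eta.
$$
As $\int_{|w|\le1}\sin^2(w\cdot y)\d w\simeq\min(1,|y|^2)$, we get $\int_{|w|\le1}\GG_w(u)\d w\gtrsim\|u\|_{H^s}^2$. Both claims follow.
\end{proof}

By (a), $C_c^\infty$ is dense in $W_k$. By (a) and (b),
\begin{equation}\label{Wlow}
\|f\|_{W_k}^2\gtrsim\sum_RR^{2k}\int\big(1+\fa(R,|\eta|)\big)|\widehat{f_R}|^2\d\eta.
\end{equation}

\subsection{Study of the regularizing part $A$}
Let $\zeta=\jp v^j|z|^{j'}$ with $j,j'\in\R$. By \eqref{weights} and $|v'-w|=\ct|z|$,
\begin{equation}\label{zeta}
|\zeta'/\zeta-1|\lesssim\theta\jp w^C,\qquad|\E(\zeta'/\zeta-1)|\lesssim\theta^2\jp w^C,
\end{equation}
and therefore
\begin{equation}\label{Gzeta}
G_w(\zeta f)\lesssim\jp w^C\zeta^2\,G_w(f).
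\end{equation}

\begin{lem}\label{lem:N}
Let $k\in\R$ and $\mathcal N_{w,k}(f)=\int|z|^\gamma\jp v^{2k}G_w(f)\d v$. For $M$ large enough,
$$
\int\jp w^{-M}\mathcal N_{w,k}(f)\d w\lesssim\|f\|_{\DD_k}^2\lesssim\int_{|w|\le1}\mathcal N_{w,k}(f)\d w.
$$
\end{lem}

\begin{proof}
Let $F=\jp v^{k+\gamma/2}f$. By \eqref{Gzeta}, $\mathcal N_{w,k}(f)$ is comparable, up to powers of $\jp w$, to $\int|z|^\gamma\jp v^{-\gamma}G_w(F)\d v$. On $\{|z|\ge\eps\}$, the factor $|z|^\gamma\jp v^{-\gamma}$ and its inverse are at most $C_\eps\jp w^{|\gamma|}$.

For fixed $z,\theta,\omega$ with $|z|\le1$, the vector $v'-v$ is constant and has length at most $\theta$. Plancherel's theorem then gives, for $\eps\le1$ and $\gamma'>-3$,
$$
\iint_{|z|\le\eps}|z|^{\gamma'}G_w(F)\d v\d w\lesssim\eps^{3+\gamma'}\|F\|_{H^s}^2.
$$
For the first inequality, take $\eps=1$, $\gamma'=\gamma$ and use Lemma~\ref{lem:D}(d). For the second, take $\gamma'=0$ and $\eps$ so small that the region $|z|\le\eps$ can be absorbed in the second inequality of Lemma~\ref{lem:D}(d).
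\end{proof}

\begin{lem}\label{lem:A}
Let $k\in\R$ and $p=k-\frac{3+\gamma}2$. For $f\in\DD_k$ and $\varphi\in\DD_{-k}$, the integral in $\theta$ in \eqref{weak} converges absolutely and
$$
|(A_gf,\varphi)|\lesssim\|f\|_{\DD_k}\|\varphi\|_{\DD_{-k}}.
$$
Moreover there is a quantity $\mathcal P(f)\ge0$, with $\|f\|_{\DD_k}^2\lesssim\mathcal P(f)+\|f\|_{k+\gamma/2}^2$, such that
$$
\Re(Af,f)_k\le-\mathcal P(f)-\lambda_1(p)\|f\|_{k+\gamma/2}^2+C\|f\|_{k+(\gamma-1)/2}^2.
$$
\end{lem}

\begin{proof}
Fix $w$ and set $\zeta=\jp v^k|z|^{-\gamma/2}$, $F=|z|^\gamma\zeta f$ and $H=\bar\varphi/\zeta$. Then
$$
|z|^\gamma f\,\E(\bar\varphi'-\bar\varphi)=F\,\E(H'-H)+F\,\E\big[(\zeta'/\zeta-1)(H'-H)\big]+FH\,\E(\zeta'/\zeta-1).
$$
We integrate in $v$, take the absolute value and integrate against $\db$. The first term is bounded by Lemma~\ref{lem:mellin}, and the other two by \eqref{zeta} and the Cauchy--Schwarz inequality. With \eqref{Gzeta}, the result is at most
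$$
C\jp w^C\big(\GG_w(F)\GG_w(H)\big)^{1/2}\lesssim\jp w^{C'}\big(\mathcal N_{w,k}(f)\,\mathcal N_{w,-k}(\varphi)\big)^{1/2}.
$$
Integration against $|g(w)|\d w$ and Lemma~\ref{lem:N} give the first claim.

For the second claim, let $a_\theta=\ct^{-k-(3+\gamma)/2}$ and write
$$
2\Re(f\bar f')=a_\theta|f|^2+a_\theta^{-1}|f'|^2-a_\theta^{-1}|f'-a_\theta f|^2.
$$
We insert this in \eqref{weak} with $\varphi=\jp v^{2k}f$. We apply \eqref{weights} to the first term and \eqref{change} to the second. Since $a_\theta\ct^{2k}=a_\theta^{-1}\ct^{-3-\gamma}=\ct^p$, we find
$$
\Re(Af,f)_k=-\mathcal P(f)-\lambda_1(p)\int(|\cdot|^\gamma*\mu)\jp v^{2k}|f|^2\d v+O\big(\|f\|_{k+\gamma/2-1}^2\big),
$$
where
$$
\mathcal P(f)=\frac12\iiint\mu(w)|z|^\gamma a_\theta^{-1}\,\E\big[\jp{v'}^{2k}|f'-a_\theta f|^2\big]\d v\d w\db.
$$
Now $|\cdot|^\gamma*\mu=\jp v^\gamma+O(\jp v^{\gamma-1})$, which gives the inequality. The lower bound on $\mathcal P$ follows from Lemma~\ref{lem:N}, because $|a_\theta-1|\lesssim\theta^2$ and $\jp{v'}\simeq\jp v$ for $|w|\le1$.
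\end{proof}

\subsection{Study of the controlled part $K$}
We write $K_g=K_g^+ +K_g^0$, where $K_g^+$ is the gain term of the jumps longer than $1$:
$$
(K_g^+f,\varphi)=\iiint_{\st|z|>1}f(w)g(v)|z|^\gamma\,\E\bar\varphi'\d v\d w\db.
$$
By \eqref{carleman}, the kernel of $K_g^0$ is
$$
\kappa_g(v,w)=|z|^\gamma\int\E\big[\mathbf 1_{r\le1}\ct^{-3-\gamma}g(v+r\omega)-g(v)\big]\db,\qquad r=|z|\tan\tfrac\theta2.
$$
By Taylor's formula, the integrand is $O(\min(1,\theta^2\jp z^2)\jp v^{-M})$ for every $M$. Hence, for every $M$,
\begin{equation}\label{kappa}
|\kappa_g(v,w)|\lesssim\jp v^{-M}\big(\jp w^{\gamma+2s}+|z|^\gamma\mathbf 1_{|z|\le1}\big).
\end{equation}
Let $|K_g^0|$ be the operator with kernel $|\kappa_g|$. By Young's inequality, for every $k$,
\begin{equation}\label{K0}
\big\||K_g^0|f\big\|_k\lesssim\|\jp v^{\gamma+2s}f\|_{L^1}+\|f\|_{\gamma+2s}.
\end{equation}
We set $\bar K_g=K^+_{|g|}+|K_g^0|$, so that $|K_gf|\le\bar K_g|f|$, and we set $\bar L=A+\bar K$.

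\begin{lem}\label{lem:K}
If $k>\frac32+2s$, there is $\delta>0$ such that
$$
\|\bar K_gf\|_k\le\|g\|_{L^1}\,\lambda_2(k-\tfrac32)\,\|f\|_{k+\gamma}+C\|f\|_{k+\gamma-\delta}.
$$
If $p>2s$, there is $\delta>0$ such that
\begin{equation}\label{povzner}
\bar L^*\jp v^p=-\lambda(p)\jp v^{p+\gamma}+O(\jp v^{p+\gamma-\delta}).
\end{equation}
\end{lem}

\begin{proof}
For $k\in\R$, let $h_k=\mathbf 1_{\st|z|>1}|z|^\gamma\jp{v'}^k$. When $\st|z|>1$, the ratios $\jp{v'}/(\st|z|)$ and $|z|/\jp w$ lie between $(2\jp v)^{-1}$ and $2\jp v$, and both are $1+O(\jp v^2/(\st|z|))$. When $\st|z|\le1$, we have $\st\jp w\le2\jp v$. Therefore, for $0\le\delta\le1$,
\begin{equation}\label{hk}
h_k=\st^k\jp w^{k+\gamma}\Big(1+O\big(\jp v^C(\st\jp w)^{-\delta}\big)\Big).
\end{equation}
The Cauchy--Schwarz inequality in $(w,\omega)$ and the second formula of \eqref{change} give
\begin{equation}\label{Kplus}
\|K_{|g|}^+f\|_k\le\iint|g(v)|\,\st^{-3/2}\Big(\int|f(w)|^2\,\E h_k^2\d w\Big)^{1/2}\db\d v.
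\end{equation}
We insert \eqref{hk} with $0<\delta<k-\frac32-2s$. For such $\delta$, the right side of \eqref{K0} is also $O(\|f\|_{k+\gamma-\delta})$. This proves the first claim.

Next, \eqref{hk} with $0<\delta<p-2s$ gives
$$
\big((K^+)^*\jp\cdot^p\big)(w)=\iint\mu(v)\,\E h_p\db\d v=\lambda_2(p)\jp w^{p+\gamma}+O(\jp w^{p+\gamma-\delta}).
$$
By \eqref{kappa}, $|K^0|^*\jp v^p\lesssim\jp v^{\gamma+2s}$. By \eqref{weights}, $A^*\jp v^p=-\lambda_1(p)\jp v^{p+\gamma}+O(\jp v^{p+\gamma-1})$. Adding the three terms gives \eqref{povzner}.
\end{proof}

\subsection{The semigroup for large weights}
Let $k_1=\frac{7+\gamma}2$, so that $k_1>k_*$. We treat two cases at the same time:
$$
\begin{array}{llll}
\text{primal case:}&\LL_g=L_g,&I=(k_1,\infty),&J=(k_*,\infty);\\[1mm]
\text{dual case:}&\LL_g=L_g^*,&I=(-\infty,-k_1),&J=(-\infty,-k_*).
\end{array}
$$

\begin{prop}
For $j\in I$ there are $c,C>0$ such that
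\begin{equation}\label{form}
|(\LL_gf,\varphi)|\lesssim\|f\|_{\DD_j}\|\varphi\|_{\DD_{-j}},\qquad\Re(\LL f,f)_j\le-c\|f\|_{W_j}^2+C\|f\|_j^2.
\end{equation}
Both inequalities also hold for $\bar L$ when $j>k_1$.
\end{prop}

\begin{proof}
Let $j>k_1$, so that $p=j-\frac{3+\gamma}2>2$. We apply Lemma~\ref{lem:A} with $k=j$ and Lemma~\ref{lem:K} with $k=j-\gamma/2$. This gives the first inequality and, for some $\delta>0$,
$$
\Re(Lf,f)_j\le-\mathcal P(f)-\lambda(p)\|f\|_{j+\gamma/2}^2+C\|f\|_{j+\gamma/2}\|f\|_{j+\gamma/2-\delta}.
$$
Here $\lambda(p)>0$, and the last term is at most $\eps\|f\|_{j+\gamma/2}^2+C_\eps\|f\|_j^2$. This proves the second inequality. The proof for $\bar L$ is the same. The dual case follows because $f\mapsto\jp v^{2j}f$ is an isometry from $W_j$ onto $W_{-j}$.
\end{proof}

After a Fourier transform in $x$, the equation to study is
\begin{equation}\label{eqxi}
\D_tf+iv\cdot\xi\,f=\LL f,\qquad f(0)=f_0.
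\end{equation}

\begin{lem}\label{lem:exist}
Let $j\in I$ and $f_0\in L^2_j$. Then \eqref{eqxi} has a unique solution in $C([0,1];L^2_j)\cap L^2(0,1;W_j)$, and
\begin{equation}\label{energy}
\sup_{t\le1}\|f(t)\|_j^2+\int_0^1\|f(t)\|_{W_j}^2\d t\lesssim\|f_0\|_j^2.
\end{equation}
If $f_0\in\sss$, all $v$-derivatives of $f$ belong to these spaces for every $j\in I$.
\end{lem}

\begin{proof}
Suppose that $f\in L^2(0,1;W_j)$ and that $F=\D_tf+iv\cdot\xi f$ lies in $L^2(0,1;(W_{-j})')$. The cutoffs $\chi(v/M)$ are uniformly bounded on $W_j$ and tend strongly to the identity. The usual energy identity applies to $\chi(v/M)f$ and to differences of such functions, and the transport term does not contribute to it. Hence $f\in C([0,1];L^2_j)$ and $\frac{\rm d}{{\rm d}t}\|f\|_j^2=2\Re(F,f)_j$. With \eqref{form}, this gives uniqueness and \eqref{energy}, as well as the analogous bound with a source. For existence, we truncate the real function $v\cdot\xi$, apply the theorem of J.-L.~Lions for coercive forms, and take a weak limit. By uniqueness, the solution does not depend on $j$.

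Translations of length at most $1$ are uniformly bounded on $W_j$, by Lemma~\ref{lem:D}(a),(d). Since $Q$ commutes with translations, a difference quotient of $f$ solves \eqref{eqxi} with a source $\LL_g\tilde f+O(|\xi|)\tilde f$. Here $\tilde f$ is a translate of $f$ and $g$ is a difference quotient of $\mu$. By \eqref{form}, this source is bounded in $L^2(0,1;(W_{-j})')$. Thus $\nabla_vf$ has the same regularity as $f$. Higher derivatives are treated in the same way by induction.
\end{proof}

In the primal case, Schwartz data therefore give solutions in $C^1([0,1];\sss)$. We write $f(t)=S_\xi(t)f_0$. The dual case, with $-\xi$ in place of $\xi$, gives the adjoint $S_\xi(t)^*$. With $\|f\|_{H^\beta_k}=\|\jp v^kf\|_{H^\beta}$, Parseval's identity gives
\begin{equation}\label{supxi}
\|S(t)\|_{H^{\alpha,\beta}_k\to H^{\alpha',\beta'}_{k'}}=\sup_{\xi\in\Z^3}\jp\xi^{\alpha'-\alpha}\|S_\xi(t)\|_{H^\beta_k\to H^{\beta'}_{k'}}.
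\end{equation}

\section{The upper bound}\label{sec:upper}

\subsection{Regularization properties in the primal and dual cases}
Let $f$ solve \eqref{eqxi} with $f_0\in\sss$. For a function $\Phi(R,\eta)\ge0$, which may depend on $t$ and $\xi$, we set
$$
[\Phi]_j^2=\sum_RR^{2j}\int\Phi(R,\eta)^2\,|\widehat{f_R}(t,\eta)|^2\d\eta.
$$
In particular $[1]_j\simeq\|f(t)\|_j$. The following estimate is proved in Section~\ref{sec:key}.

\begin{prop}\label{prop:key}
Let $q\in\R$, $\varsigma>0$ and $\rho\ge0$, and assume that $j$ and $j+\rho q$ belong to $J$.
\begin{enumerate}
\item[(i)] If $R^qN^\varsigma\lesssim1+\fa(R,N)$ for all $R\ge1$ and $N\ge0$, then
$$
\big[\big(tR^q(t|\xi|)^\varsigma\big)^\rho\big]_j\lesssim\|f_0\|_j.
$$
\item[(ii)] If $R^q\jp N^\varsigma\lesssim1+\fa(R,N)$ for all $R\ge1$ and $N\ge0$, then
$$
\big[\big(tR^q(\jp\eta+t|\xi|)^\varsigma\big)^\rho\big]_j\lesssim\|f_0\|_j.
$$
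\end{enumerate}
\end{prop}

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}
We first show, in both the primal and the dual case, that if $\Theta<\infty$ and $j,j+\ell\in J$, then
\begin{equation}\label{onesided}
\jp\xi^{n_x}\|f(t)\|_{H^{n_v}_{j+\ell}}\lesssim t^{-\Theta(n_x,n_v,\ell)}\|f_0\|_j.
\end{equation}
The map $(u^R)\mapsto\sum_R(\jp v/R)^{j+\ell}\chi_Ru^R$ is bounded from $\ell^2(H^m)$ to $H^m$ for integers $m\ge0$, and hence for all real $m\ge0$. So the left side of \eqref{onesided} is at most $C[\Psi]_j$, where
$$
\Psi=R^\ell\jp\xi^{n_x}\jp\eta^{n_v}.
$$

\emph{First and third cases of \eqref{Theta}.} If $n=0$, then $\ell\le0$ and we use Proposition~\ref{prop:key} with $\rho=0$. Otherwise we set $\rho=\Theta-n_x>0$, $q=\ell/\rho$ and $\varsigma=n/\rho$. Then
$$
\Psi\le t^{-\Theta}\big(tR^q(\jp\eta+t|\xi|)^\varsigma\big)^\rho,
$$
and it remains to check the hypothesis of Proposition~\ref{prop:key}(ii). In the first case it holds because $\varsigma=2s$ and $q\le\gamma$. In the third case, $q\le0$, $q+\varsigma=\gamma+2s$ and $s\le\varsigma\le2s$. Thus $R^q\jp N^\varsigma\lesssim1$ for $N\le1$, while for $N\ge1$
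$$
R^qN^\varsigma=R^\gamma(RN)^{2s-\varsigma}(N^2)^{\varsigma-s}\le\fa(R,N).
$$

\emph{Second case of \eqref{Theta}.} Put
$$
\Phi_0=tR^\gamma(\jp\eta+t|\xi|)^{2s},\qquad\Phi_1=tR^{\gamma+s}(t|\xi|)^s,\qquad\Phi=\Phi_0^{\ell/\gamma}+\Phi_1^{\ell/(\gamma+s)}.
$$
The two parts of Proposition~\ref{prop:key} give $[\Phi]_j\lesssim\|f_0\|_j$. Since $2s\ell/\gamma>n$, we have $R^\ell\jp\eta^{n_v}\le t^{-\ell/\gamma}\Phi$. Next, define $\rho_1$ and $\rho_0$ by
$$
s\rho_1=\min\Big\{n_x,\ \frac{2s\ell-\gamma n}{\gamma+2s}\Big\},\qquad\gamma\rho_0+(\gamma+s)\rho_1=\ell.
$$
Then $0\le s\rho_1\le n_x$ and $2s\rho_0+s\rho_1\ge n$, so that $\rho_0\ge0$. By Young's inequality,
$$
t^{\rho_0+\rho_1}R^\ell(t|\xi|)^{n_x}\jp\eta^{n_v}\le\Phi_0^{\rho_0}\Phi_1^{\rho_1}\le\Phi.
$$
Finally $\rho_0+\rho_1=\max\{\frac{\ell-n_x}\gamma,\frac{\ell+n}{\gamma+2s}\}$, so that $\max\{\ell/\gamma,\ n_x+\rho_0+\rho_1\}=\Theta$. Hence $\Psi\lesssim t^{-\Theta}\Phi$, and \eqref{onesided} is proved.

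\emph{Conclusion.} By the Sobolev inclusions we may assume $\beta\le0\le\beta'$, without changing $n_v$. We may also assume $k'>k_*$: if $\gamma\ge0$ and $k'<k$, replacing $k'$ by $k$ does not change $\Theta$. Choose $a\in[0,1]$ with $-\beta=an_v$, and put $k''=k+a\ell>k_*$. The function $\Theta$ is positively homogeneous of degree one. We apply \eqref{onesided} in the dual case with $j=-k''$ and the parameters $a(n_x,n_v,\ell)$, and take adjoints. We apply it again in the primal case with $j=k''$ and the parameters $(1-a)(n_x,n_v,\ell)$. This gives
\begin{align*}
\jp\xi^{an_x}\|S_\xi(t/2)\|_{H^\beta_k\to L^2_{k''}}&\lesssim t^{-a\Theta},\\
\jp\xi^{(1-a)n_x}\|S_\xi(t/2)\|_{L^2_{k''}\to H^{\beta'}_{k'}}&\lesssim t^{-(1-a)\Theta}.
\end{align*}
The upper bound follows by composition and \eqref{supxi}.\qed

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

\subsection{Reduction to large weights}
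The coercivity in \eqref{form} is available only on $I$. The next two lemmas allow us to pass from $I$ to $J$.

\begin{lem}\label{lem:bounded}
If $k>k_*$, then $\|S_\xi(t)f_0\|_k\lesssim\|f_0\|_k$.
\end{lem}

\begin{proof}
Let $f=S_\xi(t)f_0$ with $f_0\in\sss$. By Lemma~\ref{lem:A}, $\Re(Af,f)_k\le C\|f\|_{k+\gamma/2}^2$. If $\gamma\le0$, Lemma~\ref{lem:K} gives $\|Kf\|_k\le\|Kf\|_{k-\gamma}\lesssim\|f\|_k$, and Gr\"onwall's lemma concludes. From now on $\gamma>0$ and $k>7/2$. The same two lemmas give
\begin{equation}\label{crude}
\frac{\rm d}{{\rm d}t}\|f\|_k\le C\|f\|_{k+\gamma}.
\end{equation}

\emph{Step 1: comparison with $\bar L$.} Let $j>k_1$. For almost every $t$ we have Kato's inequality
\begin{equation}\label{kato}
(\D_t|f|,\varphi)\le(\bar L|f|,\varphi),\qquad0\le\varphi\in W_{-j}.
\end{equation}
Indeed $\D_t|f|=\Re(\overline{\operatorname{sgn}f}\,Lf)$ and $|Kf|\le\bar K|f|$. By \eqref{carleman}, the contribution $A^\theta$ of a fixed angle to $A$ satisfies $\Re(\overline{\operatorname{sgn}f}\,A^\theta f)\le A^\theta|f|$. We pair this with $\varphi$ and integrate in $\theta$, which Lemma~\ref{lem:A} allows.

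Now take $j=k+\gamma$. By \eqref{form}, $-\bar L$ defines a closed sectorial form on $L^2_j$ with domain $W_j$, so $\bar L$ generates an analytic semigroup on $L^2_j$. Let $F=e^{t\bar L}|f_0|$ and $u=|f|-F=u_+-u_-$. Since $u_+u_-=0$, only nonnegative terms remain in $(\bar Lu_-,u_+)_j$. By \eqref{kato} and \eqref{form},
$$
\frac12\frac{\rm d}{{\rm d}t}\|u_+\|_j^2\le(\bar Lu,u_+)_j\le(\bar Lu_+,u_+)_j\le C\|u_+\|_j^2.
$$
As $u(0)=0$, we conclude that $|f|\le F$.

\emph{Step 2: gain of weight.} For a large constant $C_0$, let $h=(C_0-\bar L)^{-1}|f_0|\in W_{k+\gamma}$. Since $k+\gamma/2>k_1$, coercivity at that weight gives
$$
\|h\|_{k+\gamma}^2\lesssim\Re(|f_0|,h)_{k+\gamma/2}\le\|f_0\|_k\|h\|_{k+\gamma}.
$$
By Step 1 and analyticity,
\begin{equation}\label{gain}
\|f(t)\|_{k+\gamma}\le\|(C_0-\bar L)e^{t\bar L}h\|_{k+\gamma}\lesssim t^{-1}\|h\|_{k+\gamma}\lesssim t^{-1}\|f_0\|_k.
\end{equation}
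Also, for any $j>k_1$, \eqref{energy} gives $t\|f(t)\|_{j+\gamma/2}^2\lesssim\int_0^t\|f\|_{j+\gamma/2}^2\d\tau\lesssim\|f_0\|_j^2$. By H\"older's inequality,
\begin{equation}\label{gain2}
\|f(t)\|_{j+\eps}\lesssim t^{-\eps/\gamma}\|f_0\|_j,\qquad0\le\eps\le\gamma/2.
\end{equation}

\emph{Step 3: conclusion.} Fix $0<\eps<\min(\gamma/2,k-7/2)$, and suppose first that $f_0$ is supported in $\mathcal C_R$. By \eqref{energy}, $\|f(t)\|_{k+\gamma}\lesssim R^\gamma\|f_0\|_k$. We also use \eqref{gain} at the weight $k-\eps$ on $[0,t/2]$, followed by \eqref{gain2} on $[t/2,t]$. Together these give
$$
\|f(t)\|_{k+\gamma}\lesssim R^\gamma\min\big(1,(tR^\gamma)^{-1-\eps/\gamma}\big)\|f_0\|_k.
$$
The time integral of the right side is $O(\|f_0\|_k)$. So \eqref{crude} proves the lemma for such data, uniformly in $R$ and for every $k>7/2$. For general $f_0$, we apply this to $\chi_R^2f_0$ with the weights $k\pm\eps$ and find
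$$
(R')^k\|\chi_{R'}S_\xi(t)\chi_R^2f_0\|\lesssim\min(R/R',R'/R)^\eps\,R^k\|\chi_Rf_0\|.
$$
Schur's test over dyadic $R,R'$ ends the proof.
\end{proof}

\begin{lem}\label{lem:interp}
Fix $\Phi$ and $q$. Suppose that $[\Phi^\rho]_j\lesssim\|f_0\|_j$ whenever $j,j+\rho q\in I$ and $\rho$ belongs to some unbounded subset of $(0,\infty)$. Then it holds whenever $\rho\ge0$ and $j,j+\rho q\in J$.
\end{lem}

\begin{proof}
The inequality says that the linear map $f_0\mapsto(\widehat{f_R}(t))_R$ is bounded between two weighted $L^2$ spaces. By the Stein--Weiss interpolation theorem, the set of pairs $(j,\rho)$ for which it holds is convex. Put $y=\min(j,j+\rho q)$ in the primal case and $y=-\max(j,j+\rho q)$ in the dual case. On $\{\rho\ge0\}$, the change of coordinates $(j,\rho)\mapsto(y,\rho)$ is linear. By Lemma~\ref{lem:bounded} and duality, the set contains all points $(y,0)$ with $y>k_*$. By hypothesis, it contains all points $(y,\rho)$ with $y>k_1$, for arbitrarily large $\rho$. The convex hull of these points is $(k_*,\infty)\times[0,\infty)$.
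\end{proof}

\subsection{Regularization in the space variable}
We prove (i). We may assume $\xi\ne0$. Let $j\in I$ and define
$$
N_R=(|\xi|R^{-q})^{\frac1{1+\varsigma}},\qquad\psi_R(\eta)=\frac{\xi\cdot\eta}{|\xi|(N_R^2+|\eta|^2)^{1/2}},
$$
$$
\mathcal M=\sum_{R\le R_0}R^{2j}\chi_R\,\psi_R(D_v)\,\chi_R.
$$
We have $|\psi_R|+|\eta||\nabla\psi_R|\lesssim1$. By Lemma~\ref{lem:D}(a), the symmetric operator $\mathcal M$ is therefore bounded from $\DD_j$ to $\DD_{-j}$, uniformly in $\xi$ and $R_0$. It is also bounded from $L^2_j$ to $L^2_{-j}$. Since $-iv\cdot\xi$ acts as $\xi\cdot\nabla_\eta$ on the Fourier side,
$$
\frac{\rm d}{{\rm d}t}(\mathcal Mf,f)=2\Re(\LL f,\mathcal Mf)-\sum_{R\le R_0}R^{2j}\int(\xi\cdot\nabla\psi_R)\,|\widehat{f_R}|^2\d\eta.
$$
By \eqref{form}, the first term on the right is $O(\|f\|_{\DD_j}^2)$. Moreover
$$
\xi\cdot\nabla\psi_R\ge\frac{|\xi|N_R^2}{(N_R^2+|\eta|^2)^{3/2}}\ge2^{-3/2}\frac{|\xi|}{N_R}\mathbf 1_{|\eta|\le N_R}.
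$$
We integrate in time, use \eqref{energy} and let $R_0\to\infty$. This bounds the contribution of $|\eta|\le N_R$ in
\begin{equation}\label{hypo}
\int_0^1\sum_RR^{2j}\frac{|\xi|}{N_R}\int|\widehat{f_R}|^2\d\eta\d t\lesssim\|f_0\|_j^2.
\end{equation}
For $|\eta|>N_R$ we have $|\xi|/N_R=R^qN_R^\varsigma\lesssim1+\fa(R,|\eta|)$, so the other contribution is bounded by \eqref{Wlow} and \eqref{energy}. This proves \eqref{hypo}.

Let $\rho_*=1/(2+2\varsigma)$, so that $|\xi|/N_R=(R^q|\xi|^\varsigma)^{2\rho_*}$. If $j+\rho_*q\in I$, then \eqref{energy} gives $t\|f(t)\|_{j+\rho_*q}^2\lesssim\int_0^t\|f\|_{j+\rho_*q}^2\d\tau$. Hence \eqref{hypo} yields
$$
\big(t^{1+\varsigma}|\xi|^\varsigma\big)^{\rho_*}\|f(t)\|_{j+\rho_*q}\lesssim\|f_0\|_j.
$$
By density this holds for all $f_0\in L^2_j$. Iterating it over $m$ intervals of length $t/m$, we obtain (i) for $\rho=m\rho_*$ and $j,j+\rho q\in I$. Lemma~\ref{lem:interp} gives the general case.

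\subsection{The Lyapunov functional}
We prove (ii). By Lemma~\ref{lem:interp}, we may assume that $\rho=m/\varsigma$ for an integer $m\ge1$, and that $j$ and $j'=j+\rho q$ belong to $I$. For a multi-index $\iota$, translation invariance gives
$$
(\D_t+iv\cdot\xi-\LL)\D^\iota f=\sum_{\iota'<\iota}\binom\iota{\iota'}\LL_{\D^{\iota-\iota'}\mu}\D^{\iota'}f-i\sum_{l=1}^3\iota_l\,\xi_l\,\D^{\iota-e_l}f.
$$
Set
$$
E=\sum_{|\iota|\le m}\eps^{|\iota|}\|\D^\iota f\|_{j'}^2,\qquad D=\sum_{|\iota|\le m}\eps^{|\iota|}\|\D^\iota f\|_{W_{j'}}^2.
$$
By Lemma~\ref{lem:exist} we may differentiate $E$ in time. By \eqref{form}, the terms with $\iota'<\iota$ contribute at most $C\eps^{1/2}D$. Fixing $\eps$ small, we get
$$
\frac{{\rm d}E}{{\rm d}t}+cD\le CE+C|\xi|E^{1/2}\sum_{|\iota|\le m-1}\|\D^\iota f\|_{j'}.
$$
Let $y=R^{q/\varsigma}\jp\eta$, so that $y^\varsigma\lesssim1+\fa(R,|\eta|)$ by hypothesis. Leibniz's rule, Lemma~\ref{lem:D}(a), and Lemma~\ref{lem:D}(b) applied to $\D^\iota(f_R)$ give
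$$
E\simeq[y^m]_j^2,\qquad D\gtrsim[y^{m+\varsigma/2}]_j^2,\qquad\sum_{|\iota|\le m-1}\|\D^\iota f\|_{j'}\lesssim[R^{q/\varsigma}y^{m-1}]_j.
$$
We now introduce
$$
\mathcal H(t)=t^{1+2m/\varsigma}E(t),\qquad Y=t^{1/\varsigma}y,\qquad X=t^{1+1/\varsigma}R^{q/\varsigma}|\xi|.
$$
The differential inequality and Young's inequality give
$$
\frac{{\rm d}\mathcal H}{{\rm d}t}\le C[Y^m]_j^2+C[XY^{m-1}]_j[Y^m]_j-c[Y^{m+\varsigma/2}]_j^2\le C[1]_j^2+C[X^m]_j^2.
$$
The right side is at most $C\|f_0\|_j^2$, by \eqref{energy} and (i). Since $\mathcal H(0)=0$, we obtain $[Y^m]_j^2\simeq\mathcal H(t)/t\lesssim\|f_0\|_j^2$. As $(X+Y)^\varsigma=tR^q(\jp\eta+t|\xi|)^\varsigma$, this and (i) prove (ii). The proof of Proposition~\ref{prop:key} is complete.\qed

\section{Optimality}\label{sec:opt}

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}
No assumption on $k$ or $k'$ is used here. Let $R\ge1$ and $N\ge0$ be real numbers, and put
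$$
M=\max(1,RN,N^2)^{1/2},\qquad d=\max(1,R/M).
$$
Then $1\le d\le R$, $dN\le M$ and $R/d\le M$. Fix $\psi\in C_c^\infty((1,2)\times(-1,1)^2)$ with $\|\psi\|=1$. For $|\kappa|\le2N$, define
$$
u_\kappa(v)=(Rd^2)^{-1/2}\,e^{i\kappa v_1}\,\psi(v_1/R,v_2/d,v_3/d).
$$
For any fixed $m\in\R$, the function $u=(\jp v/R)^mu_\kappa$ satisfies $\|u\|\simeq1$ and
$$
\|\nabla u\|+\|v\wedge\nabla u\|\lesssim1+dN+R/d\lesssim M,\qquad\|v\cdot\nabla u\|\lesssim1+RN\lesssim M^2.
$$
Also, each derivative of $e^{-i\kappa v_1}u$ is bounded in $L^2$. Fix $j=k_1+1$. Lemma~\ref{lem:D}(c) and Peetre's inequality give, for all real $a$ and $m$,
\begin{equation}\label{packet}
\|u_\kappa\|_{\DD_j}^2\lesssim R^{2j}\fa(R,N),\qquad\|u_\kappa\|_{H^a_m}\lesssim R^m\jp\kappa^a.
\end{equation}

Given $t\le1$, let $\xi=(\lfloor N/t\rfloor,0,0)$. Then $\jp\xi\simeq1+N/t$ and $N-1\le t\xi_1\le N$. Choose $\kappa_0=0$ if $\beta>0$, $\kappa_0=t\xi_1$ if $\beta'<0$, and $\kappa_0=2N$ otherwise. Put $\kappa_\tau=\kappa_0-\tau\xi_1$. In all three cases, $|\kappa_\tau|\le2N$ for $0\le\tau\le t$, and
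$$
\jp{\kappa_t}^{\beta'}\jp{\kappa_0}^{-\beta}\simeq(1+N)^{n_v}.
$$
Let $f(\tau)=S_\xi(\tau)u_{\kappa_0}$. Since $u_{\kappa_\tau}$ solves the free transport equation,
$$
\frac{\rm d}{{\rm d}\tau}(f,u_{\kappa_\tau})_j=(Lf,u_{\kappa_\tau})_j.
$$
By \eqref{form}, \eqref{energy} and \eqref{packet},
$$
\big|(f(t),u_{\kappa_t})_j-\|u_{\kappa_0}\|_j^2\big|\lesssim R^{2j}\big(t\,\fa(R,N)\big)^{1/2}.
$$
So there is $\eps_0\in(0,1)$, depending only on the kernel, such that $t\,\fa(R,N)\le\eps_0$ implies
$$
R^{2j}\lesssim|(f(t),u_{\kappa_t})_j|\lesssim\|f(t)\|_{H^{\beta'}_{k'}}\,R^{2j-k'}\jp{\kappa_t}^{-\beta'}.
$$
As $\|u_{\kappa_0}\|_{H^\beta_k}\lesssim R^k\jp{\kappa_0}^\beta$, formula \eqref{supxi} gives
\begin{equation}\label{lower}
\|S(t)\|_{H^{\alpha,\beta}_k\to H^{\alpha',\beta'}_{k'}}\gtrsim\sup_{t\,\fa(R,N)\le\eps_0}R^\ell(1+N/t)^{n_x}(1+N)^{n_v}.
\end{equation}

Let $t\le\eps_0$ and $T=\eps_0/t\ge1$. Each choice below satisfies $\fa(R,N)=T$, and gives the lower bound $t^{-e}$ in \eqref{lower}:
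$$
\begin{array}{lll}
R=1,\ N=T^{1/(2s)}&\text{for all }\gamma,&e=n_x+\frac n{2s};\\[1.5mm]
R=N=T^{1/(\gamma+2s)}&\text{if }\gamma+2s>0,&e=n_x+\frac{n+\ell}{\gamma+2s};\\[1.5mm]
R=1/N=T^{1/\gamma}&\text{if }\gamma>0,&e=\frac{\ell+(\gamma-1)_+n_x}\gamma.
\end{array}
$$
This proves the lower bound when $\Theta<\infty$ and $t\le\eps_0$. For $\eps_0\le t\le1$ it follows from $S(t)\mu=\mu$.

If $\Theta=\infty$, then $\gamma\le0$ and $\ell+\vartheta n>0$, where $\vartheta=\min\{\frac{|\gamma|}{2s},(\frac{|\gamma|}s-1)_+\}$. Take $N=R^\vartheta$ if $\vartheta>0$, and $N=0$ if $\vartheta=0$. Then $\fa(R,N)\le1$ for every $R$. Letting $R\to\infty$ in \eqref{lower} shows that the norm is infinite for $t\le\eps_0$.\qed

\subsection{Proof of Theorem~\ref{thm:threshold}}
We use data independent of $x$. It suffices to find, for each small $t>0$, a function $\varphi\in\sss$ such that the linear form $f_0\mapsto(S_0(t)f_0,\varphi)$ is unbounded on every $H^m_{k_*}$. Fix $\phi\ge0$ in $C_c^\infty(\{1<|v|<3/2\})$ with $\int\phi|v|^2\d v=1$, and put
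$$
\phi^R=R^{-3/2-k_*}\phi(\cdot/R).
$$
As $R\to\infty$, these functions tend weakly to $0$ in every $H^m_{k_*}$. For $\gamma\ne0$ we shall show that $(S_0(t)\phi^R,\varphi)$ does not tend to $0$.

\subsubsection*{Hard potentials}
Let $\gamma>0$, $f=S_0(t)\phi^R$ and $m_p=\int|f|\jp v^p\d v$. Then $m_2(0)\le2$, and $\int f|v|^2\d v=1$ by conservation of energy. Since $\lambda(2)=0$, \eqref{povzner} gives $\bar L^*\jp v^2=O(\jp v^{2+\gamma-\delta})$. Choose $\max(2s,2-\delta)<p<2$ and set
$$
V=\jp v^2-\tfrac12\jp v^p\simeq\jp v^2.
$$
As $\lambda(p)<0$, \eqref{povzner} gives $\bar L^*V\le C$. So \eqref{kato} implies $m_2(t)\le C$ for $t\le1$, uniformly in $R$. Next, \eqref{kato}, \eqref{povzner} and H\"older's inequality give
$$
m_3'\le-c\,m_{3+\gamma}+C\le-c'm_3^{1+\gamma}+C.
$$
Hence $m_3(t)\le Ct^{-1/\gamma}$, uniformly in $R$. Take $\varphi=|v|^2\chi(v/M)$ with $M=2Ct^{-1/\gamma}$. Then $(f(t),\varphi)\ge1-m_3(t)/M\ge1/2$ for all $R$.

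\subsubsection*{Soft potentials}
We first note that, for any $\gamma$ and $j$ and any smooth $h$ supported in $\mathcal C_R$,
\begin{equation}\label{Ashell}
\|Ah\|_j\lesssim R^{j+\gamma+3/2}C_h,\qquad C_h=\|h\|_{L^\infty}+R^2\|\nabla^2h\|_{L^\infty}.
\end{equation}
Indeed, the average in \eqref{carleman} is $O(\theta^2(1+|z|^2/R^2)C_h)$. It vanishes unless $\jp w\gtrsim\max(R/\jp v,\jp v/R)$, and in that case $|z|\lesssim R\jp w$. Thus $|Ah(v)|\lesssim C_h\jp v^\gamma\min(R/\jp v,\jp v/R)^M$ for every $M$, which gives \eqref{Ashell}.

Let $\gamma<0$ and fix $k_*<j<\frac32+2s$. By \eqref{Ashell}, $\|A\phi^R\|_j\lesssim R^{j+\gamma-k_*}\to0$. Next, $K\phi^R$ is bounded in $L^2_j$. For $K^0\phi^R$ this follows from \eqref{K0}. For $K^+\phi^R$, only the angles with $\st\gtrsim(R\jp v)^{-1}$ contribute to \eqref{Kplus}, so \eqref{hk} with $\delta=0$ gives
$$
\|K^+\phi^R\|_j\lesssim R^{3/2+2s-j}\|\phi^R\|_{j+\gamma}\lesssim1.
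$$
By \eqref{weak} and \eqref{change},
$$
(K^*\mu)(w)=-\frac12\iint|z|^\gamma\,\E(\mu'-\mu)^2\d v\db+O(\jp w^\gamma).
$$
On the set $\{|v|\le1,\ \st|z|\ge3\}$ we have $|\mu'-\mu|\gtrsim1$. Therefore $(K^*\mu)(w)\le-c|w|^{\gamma+2s}$ for large $w$, and $(K\phi^R,\mu)\le-c_0<0$ for large $R$.

By Lemma~\ref{lem:bounded}, $S_0$ is a strongly continuous semigroup on the Hilbert space $L^2_j$. So $S_0(\tau)^*\mu\to\mu$ in $L^2_{-j}$ as $\tau\to0$. From
$$
(S_0(t)\phi^R,\mu)=(\phi^R,\mu)+\int_0^t\big(A\phi^R+K\phi^R,\ S_0(\tau)^*\mu\big)\d\tau
$$
we conclude that $\limsup_{R\to\infty}(S_0(t)\phi^R,\mu)\le-c_0t/2$ for small $t$.

\subsubsection*{Maxwellian molecules}
Let $\gamma=0$. We use eigenfunctions from Bobylev's Fourier method \cite{Bob}. For $2s<p\le2$, define $F_p$ by $\widehat{F_p}=|\eta|^pe^{-|\eta|^2/2}$. A dyadic decomposition in $\eta$ gives $|\nabla^mF_p|\le C_m\jp v^{-3-p-m}$, uniformly in $p$.

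For $\varphi\in\sss$ we have $\int|\E(\varphi'-\varphi)|\db\lesssim\jp z^{2s}$. So \eqref{weak} extends $L$ to a continuous map from $L^1(\jp v^{2s}\d v)$ to $\sss'$. With $\eta'$ as in Lemma~\ref{lem:D}(d), Bobylev's identity
$$
\widehat{Q(g,f)}(\eta)=(2\pi)^{3/2}\int\E\big[\hat g(\eta-\eta')\hat f(\eta')-\hat g(0)\hat f(\eta)\big]\db
$$
holds angle by angle for integrable functions. It gives $LF_p=-\lambda(p)F_p$.

Fix $k_*<j<\frac32+p$. The series $\sum_R\chi_R^2F_p$ converges in every $H^m_j$. The series $\sum_RL(\chi_R^2F_p)$ converges in $L^2_j$, by \eqref{Ashell} and Lemma~\ref{lem:K}. Hence $F_p$ is in the domain of the generator of $S_0$ on $L^2_j$, and $S_0(t)F_p=e^{-\lambda(p)t}F_p$. As $p\downarrow2s$, we have
$$
-\lambda(p)\ge\frac c{p-2s}-C,\qquad(F_p,\mu)\gtrsim1,\qquad\|F_p\|_{H^m_{k_*}}\lesssim(p-2s)^{-1/2}.
$$
So $(S_0(t)F_p,\mu)/\|F_p\|_{H^m_{k_*}}\to\infty$ for every $t>0$. The partial sums of the series above give the same conclusion with Schwartz data.\qed

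\appendix
\section{}

\subsection{Carleman representation and weights}
Fix $w$ and $\theta$. The function $v\mapsto\E\,\Phi(v')$ is obtained from $\Phi$ by a dilation of ratio $\ct$ about $w$, followed by an average over circles of angular radius $\theta/2$ on the spheres centered at $w$. This average is symmetric and preserves integrals. Since $v'-v=\st(\st(w-v)+\ct|z|\omega)$, there is a similar description in the variable $w$, with center $v$ and ratio $\st$. This gives the classical changes of variables (compare \cite{ADVW})
\begin{equation}\label{change}
\int\E\,\Phi(v')\d v=\ct^{-3}\int\Phi,\qquad\int\E\,\Phi(v')\d w=\st^{-3}\int\Phi.
\end{equation}
Taking the adjoint in \eqref{weak} gives, in the same way,
\begin{equation}\label{carleman}
Q(g,f)(v)=\iint g(w)|z|^\gamma\,\E\big[\ct^{-3-\gamma}f(v+r\omega)-f(v)\big]\d w\db,
\end{equation}
where $r=|z|\tan\frac\theta2$ is the length of the jump. Every point $y$ of the segment $[v,v+r\omega]$ satisfies $|y-w|\simeq|z|$, so that $(\jp y/\jp v)^{\pm1}\lesssim\jp w$. For $f,g\in\sss$, Taylor's formula then shows that the integral in $w$ is $O(\theta^2\jp v^{-M})$ for every $M$. By translation invariance, $Q$ is continuous from $\sss\times\sss$ to $\sss$.

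Next, a direct computation gives
$$
\jp{v'}^2=\ct^2\jp v^2+\st^2\jp w^2+2\ct\st|z|\,w\cdot\omega.
$$
So $X=\jp{v'}^2/(\ct^2\jp v^2)$ satisfies
$$
|X-1|\lesssim\theta\jp w^2\jp v^{-1},\qquad|\E X-1|\lesssim\theta^2\jp w^2\jp v^{-2}.
$$
Also $X^{\pm1}\lesssim\jp w^2$, because $|v'-w|\simeq|z|$. Taylor's formula for $X^{j/2}$ yields, for every $j\in\R$,
\begin{equation}\label{weights}
\frac{\jp{v'}^j}{\jp v^j}=1+O(\theta\jp w^C),\qquad\E\frac{\jp{v'}^j}{\jp v^j}=\ct^j+O(\theta^2\jp w^C\jp v^{-2}).
\end{equation}

\subsection{Collisions with a fixed particle}
Let $\mathcal A=-i(v\cdot\nabla+\frac32)$ be the selfadjoint generator of dilations. It commutes with the angular Laplacian $\Delta_{\mathbb S^2}$.

\begin{lem}\label{lem:mellin}
Let $P=1-\Delta_{\mathbb S^2}+|\mathcal A|$. For $u,\varphi\in L^2$ and any fixed $w$,
$$
\GG_0(u)=\GG_0(\hat u)\simeq\|P^{s/2}u\|^2,\qquad\int\big|\big(u,\E(\varphi'-\varphi)\big)\big|\db\lesssim\GG_w(u)^{1/2}\GG_w(\varphi)^{1/2}.
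$$
\end{lem}

\begin{proof}
By translation we may take $w=0$. Let $U_\theta u=\ct^{3/2}\E u'$. We use the joint spectral representation $\mathcal A=\tau$, $-\Delta_{\mathbb S^2}=l(l+1)$, given by the Mellin transform and spherical harmonics. By the Funk--Hecke formula, $U_\theta$ is multiplication by $\ct^{i\tau}p_l(\ct)$, where $p_l$ is the Legendre polynomial. By \eqref{change},
$$
\int\E|u'-u|^2\d v=(\ct^{-3/2}-1)^2\|u\|^2+2\ct^{-3/2}\Re\big((1-U_\theta)u,u\big).
$$
The Fourier transform preserves $l$ and changes $\tau$ into $-\tau$. Hence $\GG_0(u)=\GG_0(\hat u)$. The other two claims reduce to
\begin{align}
\int|1-\ct^{i\tau}p_l(\ct)|\db&\lesssim(1+l^2+|\tau|)^s,\label{sym1}\\
1+\int\big(1-\cos(\tau\log\ct)\,p_l(\ct)\big)\db&\gtrsim(1+l^2+|\tau|)^s.\label{sym2}
\end{align}
We have $|\log\ct|\simeq\theta^2$, and on $[-1,1]$ we have $|p_l|\le1$ and $|p_l'|\le l(l+1)/2$. So the integrand in \eqref{sym1} is $O(\min(1,\theta^2(l^2+|\tau|)))$, which proves \eqref{sym1}.

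The integrand in \eqref{sym2} is at least $1-|\cos(\tau\log\ct)|$. For $|\tau|\ge1$, this is bounded below when $\frac12\le\theta^2|\tau|\le1$, which gives the term $|\tau|^s$. The integrand is also at least $1-|p_l(\ct)|$. Bernstein's inequality $|p_l(\ct)|\le(2/(\pi l\st))^{1/2}$ \cite[Theorem~7.3.3]{Sz} shows that this is at least $1/2$ when $l\st\ge3$. That gives the term $l^{2s}$ for large $l$.
\end{proof}

\end{document}
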